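# The curved $A_\infty$ and $L_\infty$ operads are homotopy initial, and twisting is homotopy comonadic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laplante-Anfossi, Petr and Shende characterized the curved $A_\infty$ and $L_\infty$ operads, and Maurer–Cartan twisting, by universal properties in a category of operads defined by three strict axioms. We remove two of the axioms and require the third only up to quasi-isomorphism on the associated graded. The curved operads remain initial in the $\infty$-categorical sense, and every weak object can be strictified. The resulting $\infty$-category is that of homotopy coherent coalgebras over Willwacher's comonad $\mathrm{Tw}$. When the third axiom is kept, we construct a canonical curved structure and an explicit twisting map.

## 1. Introduction

### Conventions

We treat two cases together.

* **(ns)** $k$ is any commutative ring, operads are nonsymmetric, and $C=\mathrm{cA}_\infty$.
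* **(Σ)** $k$ is a commutative $\mathbb Q$-algebra, operads are symmetric, and $C=\mathrm{cL}_\infty$.

Gradings are homological and unbounded. The operad $C$ is free on operations $\ell_n$ of arity $n\ge0$ and degree $-1$, invariant in case (Σ), with
$$d\ell_n=-\sum_{p+q=n}\ell_{p+1}\star\ell_q .$$
Here $\star$ sums over insertions in case (ns) and over unshuffles in case (Σ). Put $O^+=C/(\ell_0)$ and $O=C/(\ell_0,\ell_1)$, so that $O$ is $\mathrm A_\infty$ or $\mathrm L_\infty$.

We write $\mathrm{Op}$ for the category of dg operads with identity, including the zero operad. The operad $P[x,y,\dots]$ is obtained from $P$ by freely adjoining arity zero generators, called *letters*. Its completion by the number of letters is $P[[x,y,\dots]]$. For $\nu$ of arity $1$ and degree $-1$, put
$$[\nu,x]=\nu x-(-1)^{|x|}\sum_i x\circ_i\nu,\qquad d^\nu=d+[\nu,-].$$
We write $L\mathcal A$ for the $\infty$-categorical localization of a category $\mathcal A$ at its weak equivalences.

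### Previous results

An object of the category $\mathrm{Curv}$ of [LPS1] is a dg operad $S$ with an element $\kappa\in S(0)_{-1}$ and a graded suboperad $S_0$, such that:

1. $S=S_0[\kappa]$ as a graded operad;
2. $d=d_0+d_1$, where $d_i$ raises the number of $\kappa$'s by $i$;
3. $d_1\kappa=0$.

Morphisms preserve $\kappa$ and $S_0$. We call these objects *strict*.

The main results of [LPS1, Theorems 1.2, 1.3, 1.8, 1.9] are that $C$ is initial in $\mathrm{Curv}$, and that the resulting functor $\mathrm{Curv}\to(C\downarrow\mathrm{Op})$ has a right adjoint $R$. The unit encodes twisting.

The strongest later results I know are in [LPS2, Theorems 1.2, 1.5]. There the adjunction is shown to be comonadic, and a variant of $\mathrm{Curv}$ is identified with the strict coalgebras over Willwacher's comonad $\mathrm{Tw}$ [DW]. A formula for the unit is given for cobar constructions. All these universal properties are 1-categorical. All assume a chosen splitting and a differential at most linear in $\kappa$.

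Both papers use operads without identity, or equivalently augmented operads. Their initiality and adjunction statements follow from the versions with identity by passing to objects over the trivial operad. We reprove the versions with identity along the way.

### New results

A *complete operad* is a dg operad $Q$ with a filtration $Q=F^0\supset F^1\supset\cdots$ by dg ideals, such that $F^i\circ_r F^j\subset F^{i+j}$ and $Q=\lim Q/F^i$.

**Definition.** A *marking* of $Q$ is a pair of degree $-1$ elements $\kappa\in\operatorname{gr}^1Q(0)$ and $\nu\in\operatorname{gr}^0Q(1)$ satisfying
$$d\nu+\nu\nu=0,\qquad d\kappa+\nu\kappa=0\qquad\text{in }\operatorname{gr}Q.$$
Then $d^\nu$ is a differential on $\operatorname{gr}Q$ and $d^\nu\kappa=0$. Put $\overline Q=(\operatorname{gr}^0Q,d^\nu)$. We call $Q$ *regular* if
$$\overline Q[\kappa]\longrightarrow(\operatorname{gr}Q,d^\nu)$$
is a quasi-isomorphism.

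Let $\mathcal W$ be the category of regular marked complete operads, with the filtered dg maps that preserve markings. A map is a *weak equivalence* if it is a quasi-isomorphism on $\overline Q$. It is a *fibration* if it is surjective on $\operatorname{gr}$.

Call $Q$ *split* if $Q=Q_0[[\kappa]]$, with **any** differential preserving the $\kappa$-adic filtration. Thus split objects satisfy the completed form of (1), but need not satisfy (2) or (3). In a split object, $d\kappa\equiv-\nu\kappa\pmod{F^2}$ for a unique $\nu\in Q_0(1)$, and $d^2\kappa=0$ shows that $(\kappa,\nu)$ is a marking. So split objects belong to $\mathcal W$.

In particular, completion gives a functor $\mathrm{Curv}\to\mathcal W$, $S\mapsto\widehat S$. We use it to define weak equivalences in $\mathrm{Curv}$.

**Theorem A.**

1. *Completion induces an equivalence $L\,\mathrm{Curv}\simeq L\mathcal W$, and $\widehat C$ is an initial object of $L\mathcal W$.*
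2. *The assignment $Q\mapsto\overline Q$ lifts to a functor $L\mathcal W\to L(O\downarrow\mathrm{Op})$, with right adjoint $P\mapsto\widehat{R(P)}$. This adjunction is comonadic, and its comonad is induced by $\mathrm{Tw}$. Hence*
$$L\,\mathrm{Curv}\ \simeq\ L\mathcal W\ \simeq\ \operatorname{coAlg}_{\mathrm{Tw}}\big(L(O\downarrow\mathrm{Op})\big).$$
*In particular, every homotopy coherent $\mathrm{Tw}$-coalgebra is equivalent to a strict one.*

For the second theorem, encode operations $(\ell_n)_{n\geq0}$ by a series in a letter $\alpha$ of degree $0$:
$$M=\sum_n\ell_n(\alpha,\dots,\alpha)\ \ \text{(ns)},\qquad M=\sum_n\tfrac1{n!}\ell_n(\alpha,\dots,\alpha)\ \ (\Sigma).\tag{1.1}$$
For split $Q$, call a dg map $C\to Q$ *normalized* if $\ell_0=\kappa$ and:

* in case (ns), no $\kappa$ occurs to the left of the first input of $\ell_n$, for $n\ge1$;
* in case (Σ), the derivation that sends $\kappa$ to $\alpha$ and kills $Q_0$ and $\alpha$ annihilates $M-\kappa$.

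**Theorem B.**

1. *Every $Q\in\mathcal W$ receives a morphism from $\widehat C$, and such morphisms lift along all fibrations. Any two differ by a formal change of the variable $\alpha$, that is, by a curved $\infty$-isotopy. If $k$ is a $\mathbb Q$-algebra and $\Omega_\bullet$ denotes polynomial forms on simplices, then $\operatorname{Hom}_{\mathcal W}(\widehat C,Q\widehat\otimes\Omega_\bullet)$ is a contractible Kan complex.*
2. *Every split $Q$ receives a unique normalized map from $C$.*
3. *Let $Q$ be split, with normalized series $M$, and set $d\alpha=\beta$. Formula (4.2) below defines a dg operad map $\eta:Q\to Q[[\alpha,\beta]]$ that is the identity modulo $(\alpha,\beta)$. The twisted curvature $\eta(\kappa)$ generates the same closed ideal as the Maurer–Cartan expression $d\alpha+M$. For strict objects, $\eta$ is the unit of the adjunction of [LPS1].*

Regularity cannot be weakened in the strictification statement: it holds for strict objects and is invariant under quasi-isomorphisms of $(\operatorname{gr},d^\nu)$. Section 7 shows that $\widehat C$ is not initial in the ordinary category $\mathcal W$. We make no claim about symmetric operads in positive characteristic.

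**Sources of the methods.** The use of the series (1.1) follows Chuang–Lazarev [ChL]; see also [DSV]. The acyclicity caused by nonzero curvature appears, for algebras, in Lazarev–Schedler [LS]. Our normalization and formula (4.2) adapt Fedosov's iteration [F]. Geometric analogues of Theorem B are the $L_\infty$ structures attached to formal neighbourhoods [K, Y] and to Lie algebroids [CCN].

## 2. Preliminaries

Let $V$ be the span of a finite set of letters. In arity $n$, the part of $P[V]$ with $m$ letters is

* a sum of $\binom{n+m}{m}$ copies of $P(n+m)\otimes V^{\otimes m}$ in case (ns);
* $(P(n+m)\otimes V^{\otimes m})_{\mathbb S_m}$ in case (Σ).

As a functor of $P(n+m)$, this is exact and preserves products and quasi-isomorphisms. For $u$ of arity zero, let $u\partial_x$ be the derivation that sends the letter $x$ to $u$ and kills $P$ and the other letters.

### A contraction

Let $y$ be a letter of degree $-1$. Define an operator $h_y$ on $P[\alpha,y]$, vanishing on $P$, as follows.

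* In case (ns), if the leftmost letter of a word is $y$, replace it by $\alpha$, with the Koszul sign. If it is $\alpha$, return zero.
* In case (Σ), put $h_y=\frac1m\,\alpha\partial_y$ on words with $m\ge1$ letters.

Let $\pi$ be the projection onto words with at least one letter. For any differential $d_P$ on $P$,
$$h_y^2=0,\qquad (d_P+y\partial_\alpha)h_y+h_y(d_P+y\partial_\alpha)=\pi.\tag{2.1}$$
In case (ns), this is the contraction of the first factor of $V^{\otimes m}$. In case (Σ), it holds because $[y\partial_\alpha,\alpha\partial_y]$ counts letters.

Moreover, **$\ker h_y$ is a suboperad**. In case (Σ), it is the kernel of a derivation. In case (ns), it is spanned by $P$ and the words whose leftmost letter is $\alpha$, and the leftmost letter of a composite is the leftmost letter of one of its factors.

These statements extend to completions.

### Maps out of $C$

Let $P$ be a dg operad and let $M\in P[[\alpha]](0)_{-1}$, written as in (1.1). Put
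$$D_M=d_P-M\partial_\alpha,\qquad\Theta(M)=D_MM.$$
Since the $\ell_n$ are odd, $\Theta(M)$ is the series associated with the operations $d\ell_n+\sum\ell_{p+1}\star\ell_q$. So dg maps $C\to P$ correspond to *solutions* of $\Theta(M)=0$.

The derivation $D_M^2$ kills $P$ and sends $\alpha$ to $-\Theta(M)$. Applying it to $M$ gives
$$D_M\Theta(M)+(\Theta(M)\partial_\alpha)M=0.\tag{2.2}$$
For $u$ of arity zero and degree $-1$, direct expansion gives
$$\Theta(M+u)=\Theta(M)+D_Mu-(u\partial_\alpha)M-(u\partial_\alpha)u.\tag{2.3}$$

## 3. Existence and uniqueness of curved structures

Let $Q\in\mathcal W$. Filter $Q[[\alpha]]$ by *order*: $G^m$ consists of the series whose terms with $j$ letters have coefficients in $F^{m-j}$, where $F^i=Q$ for $i\le0$. This filtration is complete, with associated graded
$$K(Q)=\bigoplus_mK^m(Q)=(\operatorname{gr}Q)[\alpha].$$
Give $K(Q)$ the differential $\delta$ that equals $d^\nu$ on $\operatorname{gr}Q$ and satisfies $\delta\alpha=-\kappa$.

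**Lemma 3.1.** *For $m\ge1$, the complex $K^m(Q)$ is acyclic in every arity.*

*Proof.* Consider the chain map $\overline Q[\kappa,\alpha]\to K(Q)$, where $\alpha$ has differential $-\kappa$ on both sides. In order $m$, filter by the number of $\alpha$'s. This filtration is finite, and regularity makes the map a quasi-isomorphism on its graded pieces. So the map is a quasi-isomorphism. Its source is contractible in positive order, by (2.1) with $y=-\kappa$. ∎

Call $M$ *admissible* if it lies in $G^1$ and has class $\kappa+\nu\alpha$ in $K^1$. Morphisms $\widehat C\to Q$ in $\mathcal W$ are exactly the admissible solutions.

Let $M$ be admissible. Then $D_M$ preserves $G$ and induces $\delta-[\nu,-]$ on $K(Q)$. If $u\in G^m$ has arity zero and class $\bar u\in K^m$, then $(u\partial_\alpha)M$ has class $(-1)^{|u|}\nu\bar u$. Therefore
$$D_Mu+(-1)^{|u|}(u\partial_\alpha)M\quad\text{has class }\delta\bar u\text{ in }K^m.\tag{3.1}$$

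**Lemma 3.2.** *Let $M$ be admissible and $m\ge2$.*

* (a) *We have $\Theta(M)\in G^2$. If $\Theta(M)\in G^m$, its class in $K^m$ is a cycle.*
* (b) *If $u\in G^m$ has arity zero and degree $-1$, then $\Theta(M+u)-\Theta(M)$ lies in $G^m$ and has class $\delta\bar u$.*

*Proof.* We have $\delta\nu=\nu\nu$, so $\delta(\kappa+\nu\alpha)=\nu\nu\alpha+\nu\kappa$. The class of $\Theta(M)$ in $K^1$ is therefore $\delta(\kappa+\nu\alpha)-\nu(\kappa+\nu\alpha)=0$. The rest of (a) follows from (2.2) and (3.1). Part (b) follows from (2.3) and (3.1), because $(u\partial_\alpha)u\in G^{2m-1}\subset G^{m+1}$. ∎

### Proof of Theorem B(1)

*Lifting.* Let $f:Q\to Q'$ be a fibration and let $M'$ be an admissible solution for $Q'$. By completeness, $f$ is surjective on each $F^i$, and hence on each $G^m$. Choose any admissible series for $Q$ and correct it by an element of $G^2$, to get an admissible $M$ with $f(M)=M'$.

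Let $I$ be the kernel of $Q[[\alpha]]\to Q'[[\alpha]]$. Its associated graded is the kernel of the surjection $K(Q)\to K(Q')$. By Lemma 3.1, this is acyclic in positive order.

We have $\Theta(M)\in I\cap G^2$. Suppose $\Theta(M)\in I\cap G^m$. By Lemma 3.2 and acyclicity, there is $u\in I\cap G^m$ with $\Theta(M+u)\in I\cap G^{m+1}$. These successive corrections converge to an admissible solution lifting $M'$. Taking $Q'=0$ proves existence.

*Isotopy.* Let $M,M'$ be admissible solutions for $Q$, with $M'-M\in G^m$ and $m\ge2$. By Lemma 3.2(b), the class of $M'-M$ is a cycle. It therefore equals $-\delta\bar v$ for some $v\in G^m$ of degree zero.

Let $g$ be the automorphism of $Q[[\alpha]]$ that fixes $Q$ and sends $\alpha$ to $\alpha+v$. Then $g^{-1}D_Mg=D_{M''}$, where by (3.1)
$$M''=g^{-1}(M-D_Mv)\equiv M-(v\partial_\alpha)M-D_Mv\equiv M'\pmod{G^{m+1}}.$$
Iterating, we obtain a substitution $\alpha\mapsto\alpha+w$, with $w\in G^2$, that conjugates $D_M$ to $D_{M'}$.

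*Contractibility.* For a commutative dg $\mathbb Q$-algebra $A$, put $Q\widehat\otimes A=\lim(Q/F^i\otimes_{\mathbb Q}A)$. Its associated graded is $\operatorname{gr}Q\otimes A$, so it lies in $\mathcal W$. This construction preserves finite limits in $A$ and takes surjections to fibrations. Apply the lifting property to the surjection $\Omega(\Delta^p)\to\Omega(\partial\Delta^p)$. It shows that every map from $\partial\Delta^p$ to our simplicial set extends to $\Delta^p$, for all $p\ge0$. ∎

### Proof of Theorem B(2)

For split $Q$, we have $Q[[\alpha]]=Q_0[[\kappa,\alpha]]=\prod_mK^m$. Put $h=h_{-\kappa}$. Then $M$ is normalized exactly when $M-\kappa\in\operatorname{im}h=G^1\cap\ker h$.

Start with $M=\kappa+\nu\alpha$. If $\Theta(M)\in G^m$ has order $m$ component $\theta$, replace $M$ by $M-h\theta$. Since $\delta\theta=0$, we have $\delta h\theta=\theta$. By Lemma 3.2, this process converges to a normalized solution.

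Any normalized solution is admissible, because $d\kappa=-\ell_1\kappa$ forces $\ell_1\equiv\nu\pmod{F^1}$. The lowest order component of the difference of two normalized solutions is killed by $h$, and also by $\delta$ by Lemma 3.2(b). It vanishes by (2.1). ∎

**The strict case.** Let $Q=\widehat S$ with $S$ strict. If $M-\kappa\in S_0[[\alpha]]$, then each term of $\Theta(M)$ contains at most one $\kappa$, so the correction $h\theta$ contains none. Thus the normalized solution has $\ell_n\in S_0$ for all $n\ge1$. Conversely, any solution with this property and $\ell_0=\kappa$ is normalized. This recovers the initiality of $C$ in $\mathrm{Curv}$.

## 4. The twisting map

### The functor $R$

Let $P$ be an operad under $C$, with series $M$. Following [LPS1], put
$$R(P)=P[[\alpha]][\beta],\qquad d\alpha=\beta,\qquad R(P)_0=P[[\alpha]],\qquad\kappa'=\beta+M.$$
Then $R(P)=R(P)_0[\kappa']$. For $f\in P[[\alpha]]$, we have
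$$df=D_Mf+(\kappa'\partial_\alpha)f,\qquad d\kappa'=(\kappa'\partial_\alpha)M.\tag{4.1}$$
So $R(P)$ is strict.

Its canonical series, in a new letter $a$, is
$$M'(a)=\beta+M(\alpha+a).$$
Indeed, $D_{M'}$ kills $\beta$ and sends $\alpha+a$ to $-M(\alpha+a)$, so $\Theta(M')=\Theta(M)(\alpha+a)=0$. The constant term of $M'$ is $\kappa'$, and its other coefficients lie in $R(P)_0$. These are the usual twisted operations $\ell_n^\alpha$. In particular, the map $\varepsilon:R(P)\to P$ that kills $\alpha$ and $\beta$ is a map under $C$.

### Proof of Theorem B(3)

Let $Q$ be split, with normalized series $M$. Put $B=Q[[\alpha,\beta]]$, let $\varepsilon:B\to Q$ kill $\alpha$ and $\beta$, and let $J=\ker\varepsilon$. Filter $B$ by the total number of letters $\kappa,\alpha,\beta$, again called order.

The element $\kappa'=\beta+M$ is congruent to $\kappa+\beta+\nu\alpha$ modulo order two. So we may change variables:
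$$B=Q_0[[\kappa']][[\alpha,\beta]].$$
Let $h=h_\beta$ for this presentation, with $\kappa'$ treated as part of the coefficients. For $x\in Q$, let $x'\in Q_0[[\kappa']]$ be obtained by replacing $\kappa$ with $\kappa'$. Define
$$\boxed{\ \eta(x)=\lim_{N\to\infty}(1-hd)^N x'\ }\tag{4.2}$$

*The formula defines a dg operad map.* The order-preserving part of $d$ is $d_0$ on $Q_0$, and sends $\kappa'\mapsto-\nu\kappa'$ and $\alpha\mapsto\beta$. Put $\Delta=dh+hd$. By (2.1), the operator $1-\Delta$ preserves $J$ and strictly raises order on it.

Since $\ker h$ is a suboperad,
$$E=\{b\in B: hb=0,\ hdb=0\}$$
is a dg suboperad. If $b\in E\cap J$, then $b=(1-\Delta)^Nb$ for all $N$, so $b=0$. Thus $\varepsilon|_E$ is injective.

Put $b_N=(1-hd)^Nx'$. Since $h^2=0$ and $\operatorname{im}h\subset J$, we have $hb_N=0$, $\varepsilon b_N=x$, and
$$b_N-b_{N+1}=hdb_N=(1-\Delta)^Nhdx'\longrightarrow0.$$
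So the limit exists, lies in $E$, and maps to $x$. Hence $\eta$ is the inverse of the dg operad isomorphism $\varepsilon:E\to Q$.

*The twisted curvature.* The closed ideal $(\kappa')$ is stable under $h$, and under $d$ by (4.1). Also $hd\kappa'$ has order at least two. So $\eta(\kappa)-\kappa'$ lies in $(\kappa')$ and has order at least two.

The substitution $\kappa'\mapsto\eta(\kappa)$ therefore preserves $(\kappa')$ and induces the identity on the associated graded. By completeness, it is an automorphism of $B$ mapping $(\kappa')$ onto itself. Thus $(\eta(\kappa))=(\kappa')$.

*The strict case.* Let $Q=\widehat S$ with $S$ strict. Then $d\kappa'=-\ell_1^\alpha\kappa'$ with $\ell_1^\alpha\in S_0[[\alpha]]$. So $hd\kappa'=0$ and $\eta(\kappa)=\kappa'$.

Let $y\in S_0[[\alpha]]$. Each term of $dy$ contains at most one of the letters $\kappa,\beta$. Since $M-\kappa\in S_0[[\alpha]]$, after the change of variables each term contains at most one of $\kappa',\beta$. So $hdy\in S_0[[\alpha]]$, and therefore $\eta(S_0)\subset S_0[[\alpha]]$.

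Thus $\eta$ restricts to a natural morphism $\eta_S:S\to R(S)$ in $\mathrm{Curv}$, with $\varepsilon\eta_S=\mathrm{id}$. This is one triangle identity.

For the other, let $a,b$ be the new letters in $RR(P)$. Let $\sigma:R(P)\to RR(P)$ be the dg map that fixes $P$ and satisfies
$$\sigma(\alpha)=\alpha+a,\qquad\sigma(\beta)=\beta+b.\tag{4.3}$$
It sends $R(P)_0$ into $R(P)_0[[a]]$, and sends $\kappa'$ to the distinguished element $b+M'(a)$. So its image lies in the kernel of the operator $h$ attached to $S=R(P)$. Being a dg map, it lands in the corresponding suboperad $E$. It is also a section of $\varepsilon_{R(P)}$, so $\sigma=\eta_{R(P)}$.

Now (4.3) gives $R(\varepsilon_P)\eta_{R(P)}=\mathrm{id}$. Hence $R$ is right adjoint to $\mathrm{Curv}\to(C\downarrow\mathrm{Op})$, with unit $\eta$ and counit $\varepsilon$. ∎

## 5. Strictification

### Facts about localization

A *category of fibrant objects* [B] has a terminal object and two subcategories containing the isomorphisms, called weak equivalences and fibrations. The axioms are:

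* weak equivalences satisfy two-out-of-three;
* maps to the terminal object are fibrations;
* pullbacks of fibrations exist, and fibrations and trivial fibrations are stable under pullback;
* every map factors as a weak equivalence followed by a fibration.

Undercategories inherit this structure. A functor is *exact* if it preserves both classes, the terminal object, and pullbacks of fibrations. We use the following standard results.

**(L1)** [B; Ci, §§7.5, 7.7] Let $\mathcal A$ be a category of fibrant objects. Every morphism of $L\mathcal A$ is homotopic to a fraction $fs^{-1}$, with $f,s$ in $\mathcal A$ and $s$ a weak equivalence. If $\mathcal A$ has small products and both classes are stable under them, then $L\mathcal A$ has small limits. An exact, product-preserving functor between two such categories induces a limit-preserving functor.

**(L2)** (Approximation theorem [Ci, 7.6.15].) Let $F:\mathcal A\to\mathcal B$ be an exact functor that reflects weak equivalences. Suppose every map $b\to F(a)$ factors as a weak equivalence $b\to F(a')$ followed by the image of a map $a'\to a$. Then $LF$ is an equivalence.

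**(L3)** An adjunction whose two functors preserve weak equivalences descends to the localizations, since its unit and counit do. Suppose instead that the left adjoint preserves and reflects weak equivalences, and the counit is a weak equivalence. By two-out-of-three and a triangle identity, the right adjoint preserves weak equivalences and the unit is one. So the localizations are equivalent. The dual statement also holds.

**Lemma 5.1.** *The category $\mathcal W$ is a category of fibrant objects with small products, and both classes are stable under products. The same holds for $\mathrm{Op}$, with quasi-isomorphisms and surjections.*

*Proof.* The zero operad is terminal. Form products, and pullbacks of fibrations, on the underlying filtered complexes. Products commute with each $\operatorname{gr}^m$, with each weight of $\overline Q[\kappa]$, and with homology. So they preserve regularity and both classes of maps.

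If $Q_2\to Q_3$ is a fibration, the sequence
$$0\to Q_1\times_{Q_3}Q_2\to Q_1\oplus Q_2\to Q_3\to0$$
is exact on each $F^i$, and hence on $\operatorname{gr}$. The five lemma shows that the pullback is regular. The sequence also shows that fibrations and trivial fibrations are stable under pullback.

It remains to factor a map $Q\to Q'$. For each $i$ and each homogeneous $y\in F^iQ'(r)$, freely adjoin to $Q$ two generators $e,de$ of arity $r$ and filtration level $i$, with $|e|=|y|$. Give the result the filtration generated by these levels and the filtration of $Q$. Let $\widetilde Q$ be its completion, with the marking of $Q$. Sending $e\mapsto y$ gives a factorization $Q\to\widetilde Q\to Q'$ whose second map is surjective on $\operatorname{gr}$.

Choose a lift $\tilde\nu\in Q(1)$ of $\nu$. Replace each generator $de$ by $e'=de+[\tilde\nu,e]$. This is a filtered change of free generators, and
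$$d^{\tilde\nu}e=e',\qquad d^{\tilde\nu}e'=[d\tilde\nu+\tilde\nu\tilde\nu,\,e].$$
The last expression has filtration level at least $i+1$, because $d\tilde\nu+\tilde\nu\tilde\nu\in F^1$. So on the associated graded, the span $X$ of the new generators is a contractible complex of free modules, with differential $e\mapsto e'$.

Before completion, the new operad is the direct sum of $Q$ and summands indexed by trees with at least one new vertex. Such a tree contributes to $(\operatorname{gr}\widetilde Q,d^\nu)$ the tensor product of complexes
$$\operatorname{gr}\Big(\bigotimes_vQ(r_v)\Big)\otimes\bigotimes_wX(r_w),$$
where $v$ runs over the old vertices and $w$ over the new ones. In case (Σ), one also takes coinvariants under a finite group. Each contribution is acyclic because $X$ is contractible.

So $Q\to\widetilde Q$ is a quasi-isomorphism on $(\operatorname{gr},d^\nu)$. Consequently $\widetilde Q$ is regular and this map is a weak equivalence. For $\mathrm{Op}$, use the same argument without filtrations or markings. ∎

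### Proof of Theorem A(1)

Put $\mathcal W_C=(\widehat C\downarrow\mathcal W)$. Since $C$ is initial in $\mathrm{Curv}$, completion factors as
$$\mathrm{Curv}\longrightarrow\mathcal W_C\longrightarrow\mathcal W.$$
We show that both functors induce equivalences.

The second functor is exact and reflects weak equivalences. Consider a map $Q\to Q'$ in $\mathcal W$, together with a morphism $\widehat C\to Q'$. Factor the map as a weak equivalence $Q\to\widetilde Q$ followed by a fibration. By Theorem B(1), the morphism $\widehat C\to Q'$ lifts to $\widetilde Q$. So (L2) applies.

For the first functor, let $S\in\mathrm{Curv}$ and $Q\in\mathcal W_C$. A dg map $S\to Q$ under $C$ sends $\kappa$ into $F^1Q$, so it is filtered and extends uniquely to a filtered map on $\widehat S$. It preserves the markings, which are the classes of $\ell_0$ and $\ell_1$. By Section 4,
$$\operatorname{Hom}_{\mathcal W_C}(\widehat S,Q)=\operatorname{Hom}_{C\downarrow\mathrm{Op}}(S,Q)=\operatorname{Hom}_{\mathrm{Curv}}(S,R(Q)).$$

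By (L3), it suffices to show that the counit $\widehat{R(Q)}\to Q$ is a weak equivalence. By (4.1), this means that
$$\big(Q[[\alpha]],\ D_M+[\ell_1^\alpha,-]\big)\longrightarrow\overline Q$$
is a quasi-isomorphism. This map is the quotient by $G^1$. The differential on its source preserves $G$. It induces $\delta$ on the associated graded, because $\ell_1^\alpha$ has class $\nu$. By Lemma 3.1 and completeness, $G^1$ is acyclic. This proves $L\,\mathrm{Curv}\simeq L\mathcal W$.

Finally, the functor $*\to\mathrm{Curv}$ selecting $C$ is left adjoint to $\mathrm{Curv}\to *$. This adjunction descends by (L3). So $C$ is initial in $L\,\mathrm{Curv}$, and $\widehat C$ is initial in $L\mathcal W$. ∎

## 6. Comonadicity

We recall Willwacher's comonad in the form given in [LPS2, §2]. For $P$ under $O$, regarded as an operad under $C$ with $\ell_0=\ell_1=0$,
$$\mathrm{Tw}\,P=\big(P[[\alpha]],\ D_M+[\ell_1^\alpha,-]\big).$$
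The structure map is $\ell_n\mapsto\ell_n^\alpha$, the counit is $\alpha\mapsto0$, and the comultiplication is $\alpha\mapsto\alpha+a$.

The $\alpha$-adic filtration is complete, and the differential on its associated graded is $d_P$. So $\mathrm{Tw}$ preserves quasi-isomorphisms and induces a comonad on $L(O\downarrow\mathrm{Op})$.

Now let $P$ be an operad under $O^+$. Its defining relations can be rewritten as
$$d^{\ell_1}\ell_1=\ell_1\ell_1,\qquad d^{\ell_1}\ell_n=-\sum_{\substack{p+q=n\\p\ge1,\ q\ge2}}\ell_{p+1}\star\ell_q\quad(n\ge2).\tag{6.1}$$
Thus $\tau(P)=(P,d^{\ell_1})$ defines a functor $\tau:(O^+\downarrow\mathrm{Op})\to(O\downarrow\mathrm{Op})$. Call a map under $O^+$ a weak equivalence if its image under $\tau$ is a quasi-isomorphism.

**Lemma 6.1.** *The functor $\tau$ induces an equivalence of localizations.*

*Proof.* By (6.1), an operad under $O^+$ is the same as an operad $P$ under $O$ together with an element $m\in P(1)_{-1}$ satisfying $dm=mm$. The functor $\tau$ forgets $m$. Its left adjoint $P\mapsto P\langle m\rangle$ freely adjoins such an element; compare the hat construction of [ChL]. By the dual of (L3), it suffices to show that $P\to P\langle m\rangle$ is a quasi-isomorphism.

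The operad $P\langle m\rangle$ is a sum over trees whose vertices are labelled by $P$ and whose internal edges each carry one $m$. The differential acts on labels, or subdivides an internal edge by a vertex labelled with the identity.

Reduce a tree by erasing each unary vertex whose two adjacent edges are internal. The differential preserves the reduced tree, so the complex splits accordingly. The one-vertex trees contribute $P$.

In any other reduced tree, choose an internal edge. Let $N=P(r)$ be the complex of labels of the vertex whose output is that edge. The corresponding summand, before taking finite group coinvariants in case (Σ), has the tensor factor
$$\bigoplus_{j\ge0}km\otimes\big(P(1)\otimes km\big)^{\otimes j}\otimes N.$$
Write its generators as $w\,m\,y$, with $w=mp_1\cdots mp_j$ and $y\in N$. Define $s(m\,y)=0$. For $j\ge1$, define $s(w\,m\,y)=(-1)^{|w|}wy$, where $p_j$ is composed with $y$.

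In $(sd+ds)(w\,m\,y)$, the terms containing $dw$ or $dy$ cancel. Subdividing the last $m$ contributes $-w\,m\,y$. Hence $sd+ds=-1$, and the summand is acyclic. ∎

### Proof of Theorem A(2)

Define
$$U:\mathcal W_C\to(O\downarrow\mathrm{Op}),\qquad U(Q)=\tau(\operatorname{gr}^0Q)=\overline Q.$$
Through the equivalence $L\mathcal W_C\simeq L\mathcal W$, this gives the functor in the statement.

*The adjunction and its comonad.* If $P$ is under $O^+$ and $S$ is strict, every map $S\to P$ under $C$ factors uniquely through $S/(\kappa)$. So Section 4 gives an adjunction
$$(-)/(\kappa):\ \mathrm{Curv}\ \rightleftarrows\ (O^+\downarrow\mathrm{Op})\ :R.\tag{6.2}$$
Its comonad is $T(P)=(P[[\alpha]],D_M)$. The counit is $\alpha\mapsto0$, and by (4.3) the comultiplication is $\alpha\mapsto\alpha+a$.

Write $M=\ell_1\alpha+M_{\ge2}$. The derivation $D_M+[\ell_1,-]$ equals $d^{\ell_1}$ on $P$ and sends $\alpha$ to $-M_{\ge2}$. Adding $[\ell_1^\alpha-\ell_1,-]$ gives the differential of $\mathrm{Tw}(\tau P)$. Thus
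$$\tau\,T=\mathrm{Tw}\,\tau,$$
compatibly with the structure maps, counits and comultiplications.

It follows that both functors in (6.2) preserve weak equivalences, so (6.2) descends to the localizations. Under the equivalences of Section 5 and Lemma 6.1, its left adjoint is $LU$ and its comonad is the one induced by $\mathrm{Tw}$. Since $\tau$ is the identity on operads with $\ell_1=0$, the right adjoint is $P\mapsto\widehat{R(P)}$.

*Comonadicity.* The functor $U$ is exact and preserves products. By Lemma 5.1 and (L1), the $\infty$-category $L\mathcal W_C$ has all small limits and $LU$ preserves them.

The functor $LU$ is also conservative. By (L1), it is enough to consider a morphism $f$ of $\mathcal W_C$. If $U(f)$ becomes invertible, it is a quasi-isomorphism, because homology factors through the localization. Then $f$ is a weak equivalence by definition.

By the dual Barr–Beck–Lurie theorem [Lu, Theorem 4.7.3.5], a conservative left adjoint is comonadic if its source has limits of cosimplicial objects and it preserves them. Therefore $LU$ is comonadic.

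The resulting equivalence sends $S\in\mathrm{Curv}$ to the strict coalgebra $\overline S\to\mathrm{Tw}\,\overline S$ induced by $\eta_S$. Its essential surjectivity gives the last assertion. ∎

## 7. Two examples outside the strict theory

In both examples, $Q_0$ is concentrated in degree zero, $d$ vanishes on $Q_0$, and $\nu=0$. Axiom (3) fails. No map $C\to Q$ has both $\ell_0=\kappa$ and $\ell_1\in Q_0$, since $d\kappa$ is quadratic in $\kappa$.

**Associative algebras with a Maurer–Cartan element.** Let $Q=\mathrm{As}[[\kappa]]$, with $d\kappa=-\kappa\cdot\kappa$. Both
$$M=\kappa-\alpha\cdot\kappa\qquad\text{and}\qquad M=\kappa+\kappa\cdot\alpha$$
are solutions. Indeed, $D_M(\alpha\cdot\kappa)=-\kappa\cdot\kappa$ in the first case, and $D_M(\kappa\cdot\alpha)=\kappa\cdot\kappa$ in the second. The first solution is the normalized one. So morphisms out of $\widehat C$ are not unique, even with $\ell_0$ fixed, and the localization in Theorem A(1) is necessary.

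**Lie algebras with a Maurer–Cartan element.** Let $Q=\mathrm{Lie}[[\kappa]]$, with $d\kappa=-\frac12[\kappa,\kappa]$. The normalized solution is
$$M=\frac{\operatorname{ad}_\alpha}{e^{\operatorname{ad}_\alpha}-1}\,\kappa=\sum_{n\ge0}\frac{B_n}{n!}\operatorname{ad}_\alpha^n\kappa,$$
where the $B_n$ are the Bernoulli numbers.

To see this, work in the complete free Lie algebra on $\alpha$ and $d\alpha$. The element
$$\kappa=e^{\alpha}d(e^{-\alpha})=-\frac{e^{\operatorname{ad}_\alpha}-1}{\operatorname{ad}_\alpha}\,d\alpha$$
satisfies $d\kappa=-\frac12[\kappa,\kappa]$. In the free generators $\alpha,\kappa$, we have $d\alpha=-M$. So $d=D_M$ and $\Theta(M)=0$. The solution is normalized because $[\alpha,\alpha]=0$. Thus Theorem B(2) singles out the Bernoulli brackets familiar from mapping cones [FM].
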